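\documentclass[pra,aps,manuscript]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact critical velocity of a symbiotic soliton in an atom-number-imbalanced two-component Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The loss of superfluidity is analyzed for a localized minority component moving through the majority component of a quasi-one-dimensional binary condensate on a ring. Like atoms repel, while the attraction between unlike atoms binds a symbiotic soliton. Earlier simulations placed the critical velocity of this soliton at a few percent of the speed of sound. It is proved here from the coupled Gross-Pitaevskii equations, for any number of atoms in the soliton, that it exists exactly up to the speed of sound. At every lower velocity it is unique, and it is nonlinearly stable on a long ring. For a soliton released in a harmonic trap of small frequency $\varepsilon$, a sharp critical displacement is found. Below it the disturbance of the condensate is of order $\varepsilon$ over any fixed number of oscillations. Above it the disturbance reaches a level independent of $\varepsilon$. At the critical displacement the peak velocity equals the speed of sound.
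\end{abstract}
\maketitle

\section{Introduction}

An object moving slowly through a superfluid feels no drag. For a dilute Bose-Einstein condensate (BEC), Landau's argument \cite{landau} puts the limit of such motion at the speed of sound $c$, but stirring experiments find lower thresholds \cite{raman}. In one dimension the outcome is understood for rigid obstacles. A repulsive obstacle sheds dark solitons below $c$ \cite{hakim}, whereas steady flow past an attractive one persists up to $c$ \cite{pavloff,huynh}. For a mobile attractive point impurity the steady states are explicit, and the driven motion has been studied numerically \cite{majumdar}.

A binary BEC offers a probe that is itself a deformable matter wave. Attraction between two self-repulsive species binds a symbiotic soliton \cite{adhikari,perez}, which can sit on a uniform background of the more abundant species \cite{kevrekidis,ismailov}. Al-Marzoug, Baizakov, Al Khawaja and Bahlouli \cite{source} simulated such a soliton oscillating in a harmonic trap. They saw damping above a certain amplitude, estimated the critical velocity as $v_c\simeq0.04\,c$, and left its determination as an open problem. The rigorous work known to us on bright solitons carried by a background concerns repulsion between the species. Existence is established in Refs.~\cite{maris,lopez}. The stability theorem of Ref.~\cite{kowalczyk} requires the bright component of the wave to be empty.

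The purpose of this paper is to determine the critical velocity in the attractive model of Ref.~\cite{source}. We show that $v_c=c$, both for uniform motion on a long ring and for oscillations in a weak trap. The deformation of the probe and the emission of sound are fully included. No trial profile is assumed, and the couplings need not be weak or integrable.

Two existing tools are used. The first is the height function of Delgadino, Yan and Yao \cite{dyy}. Jiang, Zeng and Zhou \cite{jiang} used the convexity of the kinetic energy in this variable for scalar fractional Schr\"odinger equations on the line. We find that convexity survives a second component, a nonzero background and a superflow. The second tool is the Lyapunov method for solitons in slowly varying fields \cite{fgjs}. The closest result of this type is that of Holmer and Malik \cite{holmer}, who obtained errors and time scales like ours for a scalar gray soliton driven through its momentum density.

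\section{Model and governing equations}

We consider the dimensionless Gross-Pitaevskii equations (GPE)
\begin{equation}\label{gpe}
\begin{aligned}
i\partial_t\psi_1&=-\tfrac12\partial_x^2\psi_1+(g_1|\psi_1|^2-g|\psi_2|^2+V)\psi_1,\\
i\partial_t\psi_2&=-\tfrac12\partial_x^2\psi_2+(g_2|\psi_2|^2-g|\psi_1|^2)\psi_2
\end{aligned}
\end{equation}
on the ring $|x|\le L/2$, with
\[
g_1,g_2,g>0,\qquad g^2>g_1g_2 .
\]
In this sign convention Ref.~\cite{source} has $g_1=g_2=1$ and $g=1.05$. The potential is either zero or $V=\varepsilon^2x^2/2$, and acts on the minority component only. The minority atom number is $N$. The majority background has density $n>0$ and sound speed $c=\sqrt{g_2n}$.

Equations (\ref{gpe}) are globally well posed in $H^1$ by the standard one-dimensional theory. While $\psi_2$ has no zeros, we describe the state by $Z=(\psi,\eta,u)$, where
\[
\psi=e^{-ignt}\psi_1,\qquad \rho=a^2=|\psi_2|^2=n+\eta,\qquad u=\partial_x\arg\psi_2 .
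\]
We write $\sigma=|\psi|^2$ and $j={\rm Im}(\bar\psi\psi')$, and use the norm $\|Z\|^2=\|\psi\|_{H^1}^2+\|\eta\|_{H^1}^2+\|u\|_{L^2}^2$. The atom number, momentum and energy are
\begin{gather*}
{\cal N}=\int\sigma\,dx,\qquad P=\int(j+\eta u)\,dx,\\
E=\int\Big(\frac{|\psi'|^2}2+\frac{a'^2}2+\frac{\rho u^2}2+\frac{g_1\sigma^2}2-g\sigma\eta+\frac{g_2\eta^2}2\Big)dx .
\end{gather*}
They obey the usual balance laws
\begin{equation}\label{balance}
\dot{\cal N}=0,\qquad \dot P=-\int V'\sigma\,dx,\qquad \dot E=-\frac d{dt}\int V\sigma\,dx=-\int V'j\,dx .
\end{equation}
With gradients taken in the real $L^2$ product $\langle\cdot,\cdot\rangle$, the GPE become
\begin{equation}\label{ham}
\dot Z=J\nabla E-iV\psi,\qquad J(A_\psi,A_\eta,A_u)=(-\tfrac i2A_\psi,-A_u',-A_\eta').
\end{equation}
A lone complex function such as $iV\psi$ stands for the vector $(iV\psi,0,0)$. Note that $J\nabla P=-\partial_xZ$ and $J\nabla{\cal N}=-i\psi$.

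On the infinite line with $V=0$, a wave of velocity $v$ has the profile
\[
Z_v=(\Psi_v,\eta,v\eta/\rho),\qquad \Psi_v=e^{ivx}\phi(x),
\]
translated by $vt$, with $\Psi_v$ multiplied by $e^{i\omega t}$, $\omega=\lambda+v^2/2$. Here $\sigma=\phi^2$ and
\begin{equation}\label{ode}
\phi''=2(\lambda+g_1\sigma-g\eta)\phi,\qquad a''=2\,[f(\eta)-g\sigma]\,a,\qquad
f=g_2\eta-\frac{v^2}2\Big(1-\frac{n^2}{\rho^2}\Big).
\end{equation}
By a \textit{symbiotic soliton} we mean a solution with $\lambda>0$ and $\int\phi^2dx=N$, for which $\phi>0$ and $\eta\ge0$ belong to $H^1$, are even, and are nonincreasing for $x>0$. Equations (\ref{ode}) are the Euler-Lagrange equations of $F_v+\lambda{\cal N}$, where $F_v=K+I$ and
\begin{gather*}
K=\frac12\int(\phi'^2+a'^2)\,dx,\qquad I=\int\Big(\frac{g_1\sigma^2}2-g\sigma\eta+U_v(\eta)\Big)dx,\\
U_v=\frac{\eta^2}2\Big(g_2-\frac{v^2}\rho\Big),\qquad \frac{dU_v}{d\eta}=f .
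\end{gather*}
Below, $C$ and $\kappa$ denote large and small positive constants, independent of $L$, $\varepsilon$ and $t$.

\section{Analytical results}

\subsection{Localized states}

We begin with the family of moving solitons.

\medskip\noindent\textbf{Theorem 1.} \textit{For every $N>0$, a symbiotic soliton exists if and only if $|v|\le c$. For $|v|<c$ it is unique and depends smoothly on $v$. Its momentum $p(v)=P(Z_v)$ and energy ${\cal E}(v)=E(Z_v)$ satisfy}
\begin{equation}\label{disp}
p=v\,m(v),\qquad m(v)=N+\int\frac{\eta^2}\rho\,dx,\qquad {\cal E}'(v)=v\,p'(v),
\end{equation}
\textit{where the mass $m$ is even, bounded and nondecreasing in $|v|$. In particular $p'\ge N$, and $p$ and ${\cal E}$ have finite limits $p(c)$ and ${\cal E}(c)$ as $v\uparrow c$.}
\medskip

Existence and nonexistence are proved here, and the remaining statements in Sec.~\ref{sec:convex}.

\textit{Supersonic velocities.} If $|v|>c$, then $f(\eta)\le0$ for small $\eta\ge0$. Hence $a''<0$ at large $x$. A nonincreasing, strictly concave function cannot stay positive on a half-line, so there is no soliton.

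\textit{Subsonic velocities.} Fix $|v|<c$. We minimize $F_v$ over $\phi,\,a-\sqrt n\in H^1$ with $\int\phi^2dx=N$ and $\eta\ge0$. On this set
\[
U_v\ge\frac{c^2-v^2}{2n}\,\eta^2,\qquad U_v\ge U_c=\frac{g_2\eta^3}{2\rho}.
\]
Young's inequality, applied separately for $\eta\le n$ and $\eta\ge n$, gives $g\sigma\eta\le U_c/2+C(\sigma^{3/2}+\sigma^2)$. Since $\max\sigma\le(2NK)^{1/2}$,
\begin{equation}\label{lower}
F_v\ge\frac K2+\frac12\int U_v\,dx-C .
\end{equation}
The trial pair $\phi=k^{1/2}\phi_0(kx)$, $\eta=g\phi^2/g_2$ has $K=O(k^2)$ and
\[
I\le-k\,\frac{g^2-g_1g_2}{2g_2}\int\phi_0^4\,dx .
\]
Taking $k$ small gives $\inf F_v\le-\kappa$. Both bounds are uniform in $|v|<c$.

Symmetric decreasing rearrangement of $|\phi|$ and $a-\sqrt n$ does not increase $F_v$ \cite{lieb}. A rearranged minimizing sequence is bounded in $H^1$ and decays uniformly as $|x|^{-1/2}$. Along a subsequence it converges weakly in $H^1$ and strongly in $L^4$. The limit therefore has $F_v\le\inf F_v<0$, $I<0$, and atom number $N'\in(0,N]$. Stretching it by the factor $r=N/N'$ gives atom number $N$ and the value $K/r+rI$. For $r>1$ this would lie below the infimum. Thus $N'=N$ and the limit is a minimizer.

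The minimizer solves the first of Eqs.~(\ref{ode}), so $\phi>0$. Variations that raise $a$ are admissible, which gives $-a''+2af\ge2g\sigma a$. As $2af\le C(a-\sqrt n)$, we obtain
\[
(-\partial_x^2+C)(a-\sqrt n)\ge2g\sigma a>0 .
\]
Hence $\eta>0$ everywhere, and the second of Eqs.~(\ref{ode}) holds as well. Integrating the first integral of the system,
\[
\tfrac12(\phi'^2+a'^2)=\tfrac12g_1\sigma^2-g\sigma\eta+U_v+\lambda\sigma,
\]
gives $\lambda N=2K-F_v$. Therefore $\kappa\le\lambda\le C$.

\textit{The sonic limit.} The following estimates for the minimizers are uniform in $|v|<c$. By Eq.~(\ref{lower}), $K$ and $\int U_c\,dx$ are bounded. Thus $\phi$ and $a$ are bounded, and by Eqs.~(\ref{ode}) so are their derivatives. Monotonicity makes $\eta$ tend to zero uniformly at infinity, and $a'$ does so by interpolation. For large $x$ we have $\phi''\ge\lambda\phi$, so $\phi$ and $\phi'$ decay exponentially. Next,
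\[
f\ge f|_{v=c}=\frac{g_2\eta^2(2\rho+n)}{2\rho^2}\ge\frac{g_2\eta^2}\rho .
\]
Dividing the second of Eqs.~(\ref{ode}) by $2a$ and integrating, we find
\begin{equation}\label{tail}
g_2\int_R^\infty\frac{\eta^2}\rho\,dx\le\int_R^\infty f\,dx=g\int_R^\infty\sigma\,dx-\frac{a'(R)}{2a(R)}+\int_R^\infty\frac{a'^2}{2a^2}\,dx .
\end{equation}
The right side is bounded at $R=0$, so $m(v)$ is bounded. It tends to zero uniformly as $R\to\infty$, because $\int_R^\infty a'^2dx\le[a(R)-\sqrt n]\max|a'|$. The profiles $Z_v$, $|v|<c$, thus form a \textit{precompact} family in the norm $\|\cdot\|$. Any limit point as $v\to\pm c$ is a sonic symbiotic soliton.

\subsection{Convexity and uniqueness}\label{sec:convex}

Take any symbiotic soliton with $|v|<c$. The second variation of $F_v+\lambda{\cal N}$ in the variables $(\phi,a)$ is $Q(w)=\langle{\cal L}w,w\rangle$, where
\[
{\cal L}=\begin{pmatrix}-\partial_x^2+2(\lambda+3g_1\sigma-g\eta)&-B\\-B&-\partial_x^2+2(f+2\rho f'-g\sigma)\end{pmatrix},\qquad B=4g\phi a .
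\]
At infinity the diagonal potentials tend to $2\lambda>0$ and $4(c^2-v^2)>0$, and the profile decays exponentially. The vector $(e_1,e_2)=-(\phi',a')$ is annihilated by ${\cal L}$ and is nonnegative for $x>0$. Since $B>0$, the strong maximum principle gives $e_1,e_2>0$ there.

\textit{Height functions.} Let $\nu$ be one of the densities $\nu_1=\sigma$, $\nu_2=\eta$, and set $b_1=0$, $b_2=n$. Following Ref.~\cite{dyy}, define
\[
s(x)=-\int_0^xy\,\nu'(y)\,dy,\qquad h(s(x))=\nu(x).
\]
The variable $s$ runs from $0$ to $S=\int_0^\infty\nu\,dx$, and we put $h=0$ for $s\ge S$. Then
\[
h'=-1/x,\qquad h''=1/(x^3|\nu'|).
\]
The density is recovered from $h$ through $x=-1/h'(s)$. Using $ds=x|\nu'|dx$, we obtain
\begin{gather*}
\int_0^\infty\frac{\nu'^2}{8(b+\nu)}\,dx=\int k\,ds,\qquad k=\frac{h'^4}{8(b+h)h''},\\
\int_0^\infty W(\nu)\,dx=\int W'(h)\,ds\quad\text{if } W(0)=W'(0)=0,\\
\int_0^\infty\sigma\eta\,dx=\iint\min(x,y)\,|\sigma'(x)\eta'(y)|\,dx\,dy=\iint\min\big(|h_1'(s)|,|h_2'(\tilde s)|\big)\,ds\,d\tilde s,
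\end{gather*}
with $k=0$ for $s>S$. Consequently
\begin{equation}\label{height}
\frac{F_v}2=\int\big[k_1+k_2+g_1h_1+f(h_2)\big]ds-g\iint\min\big(-h_1'(s),-h_2'(\tilde s)\big)\,ds\,d\tilde s .
\end{equation}

Every term of Eq.~(\ref{height}) is convex in $(h_1,h_2)$. Indeed, $f''=3v^2n^2/\rho^4\ge0$, and a minimum of linear functions is concave. For $k$, move along a straight line with parameter $\theta$, and let $\alpha_0,\alpha_1,\alpha_2$ be the logarithmic $\theta$-derivatives of $b+h$, $h'$, $h''$. Then
\begin{align}
\frac{\partial_\theta^2k}k&=(4\alpha_1-\alpha_0-\alpha_2)^2-4\alpha_1^2+\alpha_0^2+\alpha_2^2\nonumber\\
&=12\Big(\alpha_1-\frac{\alpha_0+\alpha_2}3\Big)^2+\frac{(\alpha_0+\alpha_2)^2}6+\frac{(\alpha_0-\alpha_2)^2}2\ \ge\ \frac{\alpha_0^2}2 .\label{convex}
\end{align}

\medskip\noindent\textbf{Lemma.} \textit{If $\int\phi w_1dx=\int x\phi w_1dx=0$, then $Q(w)\ge\kappa\|w\|_{H^1}^2$.}
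\medskip

\textit{Proof.} The operator ${\cal L}$ is a relatively compact perturbation of a positive definite one. It therefore suffices to show that $Q(w)>0$ for $w\ne0$, and we may treat odd and even $w$ separately.

For odd $w$ write $w_i=e_iz_i$ on $x>0$. Integration by parts gives
\[
Q(w)\ge2\int_0^\infty\big[e_1^2z_1'^2+e_2^2z_2'^2+Be_1e_2(z_1-z_2)^2\big]dx .
\]
This is an equality for compact support in $(0,\infty)$, and it extends to all odd $w$ by density and Fatou's lemma. The right side vanishes only for $w\propto(\phi',a')$. That direction is excluded, since $\int x\phi\phi'dx=-N/2$.

For even $w$ set $\delta\nu_1=2\phi w_1$, $\delta\nu_2=2aw_2$ and $\zeta_i(x)=x^{-1}\int_0^x\delta\nu_i\,dy$. We claim that
\begin{equation}\label{hardy}
Q(w)\ge\sum_{i=1,2}\int_0^\infty\frac{\nu_i'^2\,\zeta_i^2}{8(b_i+\nu_i)^3}\,dx .
\end{equation}
Suppose first that each $\delta\nu_i$ is smooth, compactly supported, constant near $x=0$, and has zero integral. Then $\zeta_i$ is compactly supported and constant near $0$. For small $\theta$, the function $h+\theta\zeta(x(s))$ is the height function of the density $\nu_\theta$ given by
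\[
\nu_\theta\Big(\frac x{1+\theta\zeta'/\nu'}\Big)=\nu(x)+\theta\zeta(x).
\]
This smooth path preserves the atom number, and its tangent is $(x\zeta)'=\delta\nu$. Since the soliton is a critical point, $\partial_\theta^2F_v=Q(w)$ at $\theta=0$. Equations (\ref{height}) and (\ref{convex}), with $\alpha_0=\zeta/(b+\nu)$, now give Eq.~(\ref{hardy}).

Such $w$ are dense among the even $H^1$ pairs with $\int\phi w_1dx=0$. The condition $\int\delta\nu_2\,dx=0$ is no restriction. It can be arranged by subtracting a bump of width $R$ and height $O(1/R)$, whose $H^1$ norm is $O(R^{-1/2})$. Fatou's lemma then gives Eq.~(\ref{hardy}) in general. Its right side vanishes only for $w=0$. $\square$

\medskip
\textit{Uniqueness.} By the Lemma, every subsonic soliton is a strict local minimizer of $F_v$ among even pairs with atom number $N$. Suppose there are two, with height functions $h_i$ and $\tilde h_i$. Join them by $h_{i,\theta}=(1-\theta)h_i+\theta\tilde h_i$. This defines decreasing densities $\nu_{i,\theta}$ with atom number $N$ in the first component, for which Eq.~(\ref{height}) holds. Calling their energy $F(\theta)$, we have
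\begin{equation}\label{chord}
F(\theta)\le(1-\theta)F(0)+\theta F(1).
\end{equation}
The supports of $h_2$ and $\tilde h_2$ may differ. Where $h_2$ vanishes, $k(\theta\tilde h_2)\le\theta^2k(\tilde h_2)$, and symmetrically where $\tilde h_2$ vanishes, so Eq.~(\ref{chord}) is unaffected.

As $\theta\to0$, the densities are uniformly bounded and converge pointwise, and $\int\nu_{i,\theta}^2dx=4\int h_{i,\theta}ds$ converges. Hence $\phi_\theta$, $\sigma_\theta$ and $\eta_\theta$ converge in $L^2$, and $I(\theta)\to I(0)$. Equation (\ref{chord}) then gives $\limsup K(\theta)\le K(0)$, so the convergence holds in $H^1$. Strict local minimality implies $F(\theta)>F(0)$ for small $\theta>0$, and Eq.~(\ref{chord}) yields $F(1)>F(0)$. Exchanging the two solitons yields $F(0)>F(1)$, a contradiction.

\textit{Dependence on velocity.} Linearize Eqs.~(\ref{ode}) and the atom number constraint on even $H^2$ functions. The resulting operator has Fredholm index zero. An element of its kernel satisfies ${\cal L}w=-2\,\delta\lambda\,(\phi,0)$ and $\int\phi w_1dx=0$. Thus $Q(w)=0$, and the Lemma gives $w=0$ and $\delta\lambda=0$. The implicit function theorem provides a smooth local branch. Precompactness and uniqueness make $Z_v$ continuous in $v$, so it coincides with this branch. The $v$-derivatives solve linear equations with exponentially decaying sources, and decay exponentially as well.

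We have $F_v=F_0-\frac12v^2\int(\eta^2/\rho)\,dx$. Comparing the minimizers at two velocities gives $(v_2^2-v_1^2)[m(v_2)-m(v_1)]\ge0$. Finally, $Z_v$ is a critical point of
\[
G_v=E-vP+\omega{\cal N},
\]
and ${\cal N}(Z_v)$ is constant. Hence ${\cal E}'=vp'$, which completes the proof of Theorem 1.

\subsection{Uniform motion along the ring}

From now on $v$ lies in a compact subinterval of $(-c,c)$, unless stated otherwise. We place $Z_v$ on a long ring by cutting it off smoothly in $L/4<|x|<L/2$. This introduces errors $O(e^{-\kappa L})$ in the identities below, which we do not always display.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $V=0$ and $|v|<c$. There are $L_0,d_0>0$ such that the following holds for all $L\ge L_0$.}

\textit{(a) A solution initially at distance $d\le d_0$ from $Z_v$ stays for all time within $C(d+e^{-\kappa L})$ of a translated and phase-rotated copy of $Z_v$. Its position satisfies $|\dot X-v|\le C(d+e^{-\kappa L})$.}

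\textit{(b) The ring carries an exact solution that rotates rigidly with velocity $v$ and lies at distance $O(L^{-1/2})$ from $Z_v$.}
\medskip

\textit{Proof.} On the line, completing squares gives
\[
G_v=F_v[e^{-ivx}\psi,a]+\lambda{\cal N}+\frac12\int\rho\,(u-v\eta/\rho)^2dx .
\]
For a perturbation $w=(w_\psi,w_\eta,w_u)$ with $w_\psi=e^{ivx}(w_1+iw_3)$, it follows that
\[
\langle\nabla^2G_v\,w,w\rangle=Q\Big(w_1,\frac{w_\eta}{2a}\Big)+\langle{\cal L}_-w_3,w_3\rangle+\int\rho\Big(w_u-\frac{vn\,w_\eta}{\rho^2}\Big)^2dx .
\]
The operator ${\cal L}_-=-\partial_x^2+2(\lambda+g_1\sigma-g\eta)$ has the ground state $\phi$, with eigenvalue zero. With $T_1=x\Psi_v$, $T_2=i\Psi_v$ and $T_3=\Psi_v$, the Lemma gives
\begin{equation}\label{coer}
\langle\nabla^2G_v\,w,w\rangle\ge\kappa\|w\|^2-C\sum_{l=1}^3\langle T_l,w\rangle^2 .
\end{equation}

This bound also holds on long rings. Choose a partition $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ on $|x|\le L/8$, $\chi_1=0$ on $|x|\ge L/4$, and $\chi_i'=O(1/L)$. Splitting the form costs $O(\|w\|^2/L)$. The estimate on the line applies to $\chi_1w$. On the support of $\chi_2$, the integrand is exponentially close to
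\[
|w_\psi'-ivw_\psi|^2+2\lambda|w_\psi|^2+\frac{w_\eta'^2}{4n}+g_2w_\eta^2-2vw_\eta w_u+nw_u^2 ,
\]
which is positive definite because $v^2<c^2$.

Write a state close to the soliton as
\[
(e^{-i\gamma}\psi,\eta,u)(x+X)=Z_v+w,\qquad\langle T_1,w\rangle=\langle T_2,w\rangle=0,\qquad\delta=\|w\| .
\]
The implicit function theorem determines $X$ and $\gamma$, because
\begin{equation}\label{matrix}
\begin{pmatrix}\langle T_1,\partial_xZ_v\rangle&\langle T_1,-i\Psi_v\rangle\\ \langle T_2,\partial_xZ_v\rangle&\langle T_2,-i\Psi_v\rangle\end{pmatrix}=\begin{pmatrix}-N/2&0\\vN&-N\end{pmatrix}
\end{equation}
is invertible. The third derivative of $G_v$ is bounded near $Z_v$, uniformly in $L$, and $2\langle T_3,w\rangle={\cal N}-N+O(\delta^2)$. For small $\delta$, Eq.~(\ref{coer}) therefore gives
\begin{equation}\label{well}
\kappa\delta^2-C({\cal N}-N)^2-Ce^{-\kappa L}\le G_v(Z)-G_v(Z_v)\le C\delta^2+Ce^{-\kappa L}.
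\end{equation}
Both $G_v$ and ${\cal N}$ are conserved when $V=0$. A continuity argument now proves the bound on $\delta$ in part (a), and shows that $\psi_2$ never vanishes.

For the velocity, and for later use, we record the equation for $w$, allowing a potential and a time-dependent $v$. From Eq.~(\ref{ham}),
\begin{equation}\label{weq}
\dot w=J\nabla G_v(Z_v+w)+\xi\,\partial_x(Z_v+w)-i(\vartheta+\tilde V)(\Psi_v+w_\psi)-\dot v\,\partial_vZ_v ,
\end{equation}
where
\[
\xi=\dot X-v,\qquad\vartheta=\dot\gamma-\omega+V(X),\qquad\tilde V(x)=V(x+X)-V(X).
\]
We only pair this equation with smooth vectors, so $H^1$ regularity of the solution suffices. For $V=0$ and $\dot v=0$, pairing with $T_1,T_2$ and using Eq.~(\ref{matrix}) gives $|\xi|\le C(\delta+e^{-\kappa L})$. This completes (a).

For (b), minimize $G_v$ over states within a small fixed distance of the translates and phase rotations of $Z_v$. Impose ${\cal N}=N$, $\int u\,dx=0$, and the value of $\int\eta\,dx$ attained at $Z_v$. The set is weakly compact and $G_v$ is weakly lower semicontinuous, so a minimizer exists. Subtracting from the velocity field of $Z_v$ its mean, and normalizing $\psi$, gives an admissible state at distance $O(L^{-1/2})$. By Eq.~(\ref{well}) the minimizer also has $\delta=O(L^{-1/2})$, and so it is an interior point. The multipliers of the last two constraints contribute constants, which $J$ annihilates. Equation (\ref{ham}) then reduces to translation with velocity $v$ and a uniform phase rotation. $\square$

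\subsection{Oscillations in the harmonic trap}

We now turn on the trap $V=\varepsilon^2x^2/2$. The ring must accommodate the oscillation, so we take $L=\ell/\varepsilon$ with $\ell$ fixed. The soliton is released from rest at the displacement $\delta x=y_0/\varepsilon$, with $0<y_0<\ell/2$. More precisely, we assume that at $t=0$
\begin{equation}\label{init}
{\cal N}=N,\qquad P=0,\qquad\|Z-Z_0(\,\cdot-\delta x)\|^2\le C_0\varepsilon .
\end{equation}
The \textit{disturbance} is defined as the squared distance from the whole soliton family,
\begin{equation}\label{D}
D(t)=\inf_{|v|<c,\,X,\,\gamma}\big\|(e^{-i\gamma}\psi,\eta,u)(\,\cdot+X,t)-Z_v\big\|^2 .
\end{equation}
Here the uncut profile is used on $(-L/2,L/2)$, and $D=\infty$ if $\psi_2$ has a zero. Apart from soliton tails, $D$ controls the background density ripples measured in Ref.~\cite{source}. It also counts excitations of the flow and of the soliton itself. Define the critical displacement by
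\begin{equation}\label{yc}
\delta x_c=\frac{y_c}\varepsilon,\qquad\frac{Ny_c^2}2={\cal E}(c)-{\cal E}(0)=\int_0^cv\,p'(v)\,dv .
\end{equation}
It is finite by Theorem 1. The main result is as follows.

\medskip\noindent\textbf{Theorem 3.} \textit{Assume Eq.~(\ref{init}), and let $\varepsilon$ be sufficiently small.}

\textit{(a) If $y_0<y_c$, then}
\begin{equation}\label{small}
D(t)\le C\varepsilon\,e^{C\varepsilon t}\qquad\text{for }\ 0\le t\le\kappa\,\varepsilon^{-1}\ln(1/\varepsilon).
\end{equation}
\textit{The soliton parameters $\varepsilon X$ and $v$ follow, with the same error bound, the periodic solution of}
\begin{equation}\label{newton}
\frac{dy}{d\tau}=v,\qquad\frac{dp(v)}{d\tau}=-Ny,\qquad y(0)=y_0,\quad v(0)=0,\quad\tau=\varepsilon t .
\end{equation}
\textit{The peak velocity $v_m$ of this solution satisfies ${\cal E}(v_m)={\cal E}(0)+Ny_0^2/2$, and tends to $c$ as $y_0\uparrow y_c$.}

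\textit{(b) If $y_0>y_c$, there are $d,\tau_0>0$, independent of $\varepsilon$, such that $D(t)\ge d$ at some time $t\le\tau_0/\varepsilon$.}
\medskip

\textit{Proof of (a).} System (\ref{newton}) conserves ${\cal E}(v)+Ny^2/2$. Its orbit is therefore closed, with $|y|\le y_0$ and $|v|\le v_m<c$.

For the solution of the GPE, define $v(t)$ by $p(v)=P(Z)$, and decompose $Z$ as in the proof of Theorem 2. We work on a time interval on which $\delta$ is small and $(\varepsilon X,v)$ stays in a small fixed neighborhood of the closed orbit. The kink of $V$ at $\pm L/2$ is then at a distance of order $1/\varepsilon$ from the soliton, and
\begin{equation}\label{Vbounds}
|\dot v|\le C\varepsilon,\qquad|\tilde V|\le C\varepsilon|x|,\qquad|V'(x+X)-\varepsilon^2X|\le C\min(\varepsilon^2|x|,\varepsilon).
\end{equation}
Abbreviate ${\cal R}=\delta^2+\varepsilon$. The excess energy $\Delta=E(Z)-{\cal E}(v)$ equals $G_v(Z)-G_v(Z_v)$, so it obeys Eq.~(\ref{well}) with ${\cal N}=N$. By Eqs.~(\ref{balance}) and (\ref{disp}),
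\begin{equation}\label{dDelta}
\dot\Delta=-\int V'(j-v\sigma)\,dx=-\varepsilon^2X\Lambda+O(\varepsilon{\cal R}),\qquad\Lambda=\int(j-v\sigma)\,dx .
\end{equation}
The second equality uses Eq.~(\ref{Vbounds}). The density $j-v\sigma$ vanishes on the soliton, and its part linear in $w$ is exponentially localized. The term $\varepsilon^2X\Lambda$ has size $\varepsilon\delta$, which is too large to be estimated directly. We show in two steps that it is a time derivative up to $O(\varepsilon{\cal R})$.

First, pairing Eq.~(\ref{weq}) with $T_1$ and $T_2$ gives $|\xi|+|\vartheta|\le C(\delta+\varepsilon)$. The adjoint of $J$ is $J^*(T_\psi,T_\eta,T_u)=(\frac i2T_\psi,T_u',T_\eta')$. Since ${\cal L}_-(x\phi)=-2\phi'$,
\[
\nabla^2G_v\,J^*T_1=-ie^{ivx}\phi'=\tfrac12\nabla\Lambda(Z_v).
\]
The pairing with $T_1$, together with Eq.~(\ref{matrix}), therefore reads
\begin{equation}\label{Lambda}
\Lambda=N\xi+O({\cal R}).
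\end{equation}

Second, let $T_4$ have first component $-2i\partial_v\Psi_v$. Let its second and third components be the periodic primitives, vanishing at $x=0$, of the $u$ and $\eta$ components of $\partial_vZ_v$, respectively, with their means removed. Then
\[
J^*T_4=\partial_vZ_v-M,
\]
where $M$ is a constant vector with zero first component and entries $O(\varepsilon)$. Thus $\|M\|=O(\varepsilon^{1/2})$. The vectors $T_4$ and $\partial_vT_4$ are bounded pointwise, so their $L^2$ norms are $O(\varepsilon^{-1/2})$, while $\partial_xT_4$ is bounded in $L^2$.

Differentiating $\nabla G_v(Z_v)=0$ in $v$ gives $\nabla^2G_v\,\partial_vZ_v=\nabla P-\omega'\nabla{\cal N}$. The constraints $P=p(v)$ and ${\cal N}=N$ make $\langle\nabla P,w\rangle$ and $\langle\nabla{\cal N},w\rangle$ quadratic in $w$. Hence
\begin{align*}
\langle T_4,J\nabla G_v(Z_v+w)\rangle&=O(\delta^2+\varepsilon^{1/2}\delta),\\
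\langle T_4,\partial_xZ_v\rangle&=-\langle J^*T_4,\nabla P\rangle=-p'(v)+O(\varepsilon),\\
\langle T_4,-i\Psi_v\rangle&=\langle J^*T_4,\nabla{\cal N}\rangle=0 .
\end{align*}
The other terms in $d\langle T_4,w\rangle/dt$ are also $O({\cal R})$. Those containing $\xi w$ or $\vartheta w$ are $O((\delta+\varepsilon)\delta)$. Those containing $\tilde V$ or $\dot v\,\partial_vZ_v$ are $O(\varepsilon)$. Lastly, $\dot v\langle\partial_vT_4,w\rangle=O(\varepsilon^{1/2}\delta)$. Setting $q=\langle T_4,w\rangle/p'(v)$, we conclude that
\begin{equation}\label{q}
\dot q=-\xi+O({\cal R}),\qquad|q|\le C\varepsilon^{-1/2}\delta .
\end{equation}

Now consider
\[
H=\Delta-N\varepsilon^2Xq+C_1\varepsilon .
\]
The middle term is $O(\varepsilon^{1/2}\delta)$. For large fixed $C_1$, Eq.~(\ref{well}) gives $\kappa{\cal R}\le H\le C{\cal R}$. By Eqs.~(\ref{dDelta})--(\ref{q}),
\[
\dot H=-N\varepsilon^2\dot Xq+O(\varepsilon{\cal R})=O(\varepsilon{\cal R}).
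\]
Since ${\cal R}(0)=O(\varepsilon)$, Gronwall's inequality yields ${\cal R}\le C\varepsilon e^{C\varepsilon t}$.

For the corrected position $y=\varepsilon(X+q)$, Eqs.~(\ref{balance}), (\ref{Vbounds}) and (\ref{q}) give
\[
\frac{dy}{d\tau}=v+O({\cal R}),\qquad\frac{dp}{d\tau}=-Ny+O({\cal R}),\qquad y-\varepsilon X=O({\cal R}).
\]
Initially $y=y_0+O(\varepsilon)$ and $v=0$. As $p'\ge N$, a second application of Gronwall's inequality bounds the deviation from Eq.~(\ref{newton}) by $C\varepsilon e^{C\varepsilon t}$. For sufficiently small $\kappa$, all errors are $O(\varepsilon^{1/2})$ on the interval in Eq.~(\ref{small}). The conditions assumed at the outset therefore persist throughout that interval. $\square$

\medskip
\textit{Proof of (b).} Suppose that $D<d$ for all $t\le\tau_0/\varepsilon$. At each time choose $|v|<c$, $|X|\le L/2$ and $\gamma$ that realize this bound. Let $o(1)$ denote quantities that vanish as $d+\varepsilon\to0$, uniformly in time. Precompactness of the full soliton family, including its nearly sonic members, gives
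\[
E={\cal E}(v)+o(1),\qquad P=p(v)+o(1),\qquad\int V\sigma\,dx=\tfrac12N(\varepsilon X)^2+o(1).
\]
We have ${\cal E}(0)\le{\cal E}(v)\le{\cal E}(c)$, so conservation of $E+\int V\sigma\,dx$ implies
\[
y_0^2-y_c^2+o(1)\le(\varepsilon X)^2\le y_0^2+o(1).
\]
Fix $d$ small. For small $\varepsilon$, the value $|\varepsilon X|$ stays in a fixed interval $[y_-,y_+]\subset(0,\ell/2)$. The number of minority atoms in $0<x<L/2$ is then always close to either $N$ or $0$. It is continuous in time and starts near $N$, so $X>0$ throughout. The force therefore keeps its sign:
\[
\dot P=-\varepsilon\,[N\varepsilon X+o(1)]\le-\varepsilon Ny_-/2 .
\]
At $t=\tau_0/\varepsilon$ we obtain $P\le-\tau_0Ny_-/2$. For large $\tau_0$ this contradicts $|P|\le p(c)+o(1)$. $\square$

\medskip
The order $\varepsilon$ in part (a) cannot be lowered. A moving soliton has the phase step $\Theta=v\int(\eta/\rho)\,dx\ne0$, whereas a ring with zero winding number has $\int u\,dx=0$. By the Cauchy-Schwarz inequality, the compensating backflow alone has squared norm at least $\Theta^2/L$, up to exponentially small terms.

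\subsection{Comparison with the reported simulations}

The simulations of Ref.~\cite{source} have $N=80$, a majority atom number $N_2=100$, $L=12\pi$ and $\varepsilon^2=0.002$. Equation (\ref{newton}) gives the small-amplitude frequency $\Omega=\varepsilon\sqrt{N/m(0)}$. Equations (\ref{disp}) and (\ref{yc}) give $\delta x_c\ge c/\Omega$. For a dense soliton, Eq.~(\ref{tail}) suggests the rough estimate $m(0)\approx N(1+g/g_2)=164$. This leads to $\Omega\approx0.031$, consistent with the ratios $v_m/\delta x\approx0.030$--$0.032$ in Table 1 of that work.

The speed of sound in those simulations can be bounded without any ansatz. Let $\psi_2=a(x)e^{-i\mu t}$, with $a>0$, belong to a stationary state on the ring. Dividing the second of Eqs.~(\ref{gpe}) by $\psi_2$ and integrating gives
\[
\mu L=g_2N_2-gN-\int\frac{a'^2}{2a^2}\,dx\le g_2N_2-gN .
\]
In the flat background $\mu=g_2n=c^2$. Hence $c\le\sqrt{16/(12\pi)}\simeq0.65$, or about $0.45$~mm/s in the units of Ref.~\cite{source}. The ratio $v_c/c\simeq0.04$ was based on the larger estimate $1.6$~mm/s. The reported onset of damping, at $\delta x\simeq2.5\pi$ and $v_m\simeq0.24$, actually occurs at $v_m/c>0.36$.

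The constants in Theorem 3 have not been evaluated, so the theorem makes no prediction for this particular run, whose background holds far fewer atoms than its soliton. It does show that a subsonic threshold cannot survive when the trap is weakened and the ring enlarged at fixed $N$, $n$ and $\varepsilon L$. Such a threshold is an effect of finite trap strength and ring size.

\section{Conclusions}

The critical velocity of a symbiotic soliton moving through the majority component of a binary BEC has been shown to equal the speed of sound, for every minority atom number and all couplings with $g^2>g_1g_2$. Convexity of the energy in the height functions of the two densities makes the soliton unique and energetically stable at each subsonic velocity. On a long ring, its uniform motion persists for all time. In a weak harmonic trap, the disturbance changes from order $\varepsilon$ to order one at the displacement (\ref{yc}), where the peak velocity reaches $c$. Below this displacement the soliton obeys the Newton law (\ref{newton}) for a number of periods that grows as $\ln(1/\varepsilon)$. Slow radiative damping on longer time scales, and the mechanism of the damping observed on small rings, remain to be determined.

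\end{document}
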